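\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{A coarse min-max theorem for $A$-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai gave a formula for the maximum number of vertex-disjoint paths with both ends in a set $A$ of vertices of a graph. It implies
that if there are not $k$ such paths, then $2k-2$ vertices meet every path between two members of $A$. We prove a version of this formula for paths that are far apart.
For all $k,d$ there exists $\ell$, linear in $d$, such that in every graph, either there are $k$ $A$-paths pairwise at distance at least $d$,
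or there is an obstruction of exactly Gallai's form, with balls of radius $\ell$ in place of vertices. (The corresponding statement for Menger's theorem
is false.) It follows that $2k-2$ balls suffice in the coarse Gallai theorem of Distel, Giocanti, Hodor, Legrand-Duchesne and Micek.
They obtained $4k-4$, and $2k-2$ is best possible. As in their theorem, the radius depends on $k$.
\end{abstract}

\section{Introduction}

Let $A$ be a set of vertices of a graph $G$. An {\em $A$-path} is a path whose ends are distinct and belong to $A$.
Gallai~\cite{gallai} determined how many vertex-disjoint $A$-paths $G$ contains, and in this paper we ask whether his answer survives when the paths
have to be far from one another.

We need some notation. Graphs are finite, and $\dist(X,Y)$ is the length of a shortest path of $G$ between $X$ and $Y$, where
each of $X,Y$ may be a vertex, a set of vertices or a subgraph. We write $N_\ell(X)$ for the set of vertices $v$ with $\dist(v,X)\le \ell$.
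For $X\subseteq V(G)$ and an integer $\ell\ge 0$, the {\em $\ell$-value} of $X$ is
$$|X|+\sum_K\left\lfloor \frac{|A\cap V(K)|}{2}\right\rfloor,$$
where the sum is over all components $K$ of $G\setminus N_\ell(X)$. This does not increase as $\ell$ grows. Gallai's theorem is the following
(see also~\cite[Theorem 73.1]{schrijver}); when $A=V(G)$ it is the Tutte--Berge formula.

\begin{thm}\label{gallai}
{\bf (Gallai)} Let $G$ be a graph, let $A\subseteq V(G)$, and let $k\ge 1$. Then either there are $k$ pairwise vertex-disjoint $A$-paths, or
some $X\subseteq V(G)$ has $0$-value less than $k$, and not both.
\end{thm}

There is good reason to doubt that such a statement has a coarse analogue. The coarse analogue of Menger's theorem was conjectured by
Albrechtsen, Huynh, Jacobs, Knappe and Wollan~\cite{ahjkw} and by Georgakopoulos and Papasoglu~\cite{gp}, and was disproved by Nguyen, Scott and
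Seymour~\cite{counterex}, even for three paths at distance three; and it remains false with any bounded number of balls~\cite{AS4}.

For $A$-paths, attention has centred on a consequence of \ref{gallai}: if there are not $k$ disjoint $A$-paths, then some $2k-2$ vertices
meet them all. In 2024, Geelen conjectured (see~\cite{hj}) that there are functions $f,g$ such that, if there are not $k$ $A$-paths pairwise at
distance at least $d$, then $f(k)$ balls of radius $g(d)$ meet all $A$-paths. Hickingbotham and Joret~\cite{hj} proved this for $d=2$, with $4k-4$ balls of radius four;
and Liu~\cite{liu} proved it for graphs with an excluded minor. For general graphs and general $d$, Distel, Giocanti, Hodor, Legrand-Duchesne and
Micek~\cite{dghlm} showed that $4k-4$ balls of radius $256^kd$ suffice. They proposed two improvements: that the radius can be made independent
of $k$, and that the number of balls might be reduced to Gallai's $2k-2$.

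We will obtain $2k-2$ balls for all $d$, by showing that the whole of \ref{gallai} has a coarse analogue. Our main result is:

\begin{thm}\label{mainthm}
Let $k,d\ge 1$ be integers, and let $\ell=768^k(k!)^2d$. Let $G$ be a graph and let $A\subseteq V(G)$. Then either:
\begin{itemize}
\item there are $k$ $A$-paths, pairwise at distance at least $d$; or
\item some $X\subseteq V(G)$ has $\ell$-value less than $k$.
\end{itemize}
\end{thm}

Nothing is lost here in the number of paths. Indeed, if the second outcome holds, then there are not $k$ $A$-paths pairwise at distance more than $2\ell$,
because each ball $N_\ell(x)$ meets at most one of them, and each of the others has two ends in one component of $G\setminus N_\ell(X)$.
Thus Gallai's formula is exact for distant paths, up to a change of scale.

Given $X$ as in the second outcome, let us add to it all but one of the vertices of $A$ in each component of $G\setminus N_\ell(X)$ that meets $A$.
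Since $n-1\le 2\lfloor n/2\rfloor$ for every integer $n$, we deduce:

\begin{thm}\label{hitting}
With $k,d,\ell,G,A$ as in \ref{mainthm}, either there are $k$ $A$-paths pairwise at distance at least $d$, or there exists $Z\subseteq V(G)$ with
$|Z|\le 2k-2$ such that every $A$-path meets $N_\ell(Z)$.
\end{thm}

The number $2k-2$ cannot be reduced, whatever the radius. As observed in~\cite{hj}, this is shown by a long subdivision of $K_{2k-1}$, with $A$ the set of original vertices.
On the other hand, we do not make the first of the two improvements proposed in~\cite{dghlm}. Our radius depends on $k$, and is $2^{O(k\log k)}d$ where theirs is $2^{O(k)}d$. We have not been able to decide whether \ref{mainthm} or \ref{hitting} holds with a radius depending only on $d$.

The paper~\cite{dghlm} also has a version in which the two ends of each path are far apart, and there too we obtain $2k-2$ balls:

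\begin{thm}\label{farends}
With $k,d,\ell,G,A$ as in \ref{mainthm}, either there are $k$ $A$-paths pairwise at distance at least $d$, each with its ends at distance at least $d$, or there exists
$Z\subseteq V(G)$ with $|Z|\le 2k-2$ such that $N_{\ell+d}(Z)$ meets every $A$-path whose ends have distance at least $2d$.
\end{thm}

To see this, apply \ref{hitting} to a maximal set $A'\subseteq A$ of vertices pairwise at distance at least $d$. If $P$ is an $A$-path whose ends have
distance at least $2d$, then its ends are at distance less than $d$ from two different members of $A'$, and so $N_d(P)$ includes an $A'$-path.

The arguments of~\cite{dghlm,hj} grow a subcubic forest and put a ball around each leaf and each vertex of degree three, which costs a factor of two.
We proceed instead by augmentation, adding one path at a time. We grow an alternating forest, as in Edmonds' matching algorithm~\cite{edmonds}, and when it
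reaches one of the current paths, we reroute that path by means of the ``tripod lemma'' of~\cite{dghlm}. The paths found during this search may cross and
run close to one another in an arbitrary way, and we make no attempt to trace an augmenting path through them. When the search ends, we contract a bounded number of connected
pieces and apply \ref{gallai} to the result. (Contraction is combined with Menger's theorem in a similar way by Hendrey, Norin, Steiner and Turcotte~\cite{hnst},
and by Nguyen, Scott and Seymour~\cite{AS6}.) The point is that each current path is rerouted at most once, and so the search has bounded length.

\section{Rerouting a path}

A set of vertices is {\em connected} if it induces a non-null connected subgraph. We begin with a form of the tripod lemma of Distel, Giocanti, Hodor,
Legrand-Duchesne and Micek~\cite{dghlm}. The proof is theirs, and we give it because our statement is slightly different.

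\begin{thm}\label{tripod}
Let $r\ge 1$ be an integer, and let $C,R_1,R_2,R_3$ be connected sets in a graph $G$, pairwise at distance at least $r$. For $i=1,2,3$, let $B_i$ be a path of length $r$ between
$R_i$ and $C$. Say $B_i$ is {\em clear} if $\dist(B_i,R_j)\ge r$ for both $j\ne i$, and suppose that at least two of $B_1,B_2,B_3$ are clear. Then there exist $z\in C$, and
connected sets $R_1',R_2',R_3'$ pairwise at distance at least $r$, such that $R_i\subseteq R_i'\subseteq R_i\cup N_r(C)$ and $\dist(z,R_i')\le 3r$ for $i=1,2,3$.
\end{thm}
\Proof
We use induction on $|C|$. Let $c_i$ be the end of $B_i$ in $C$. If $B_3$ is clear and $\dist(B_1,R_2\cup V(B_2))<r$, then we may take $z=c_1$, $R_1'=R_1$, $R_2'=R_2$ and
$R_3'=R_3\cup V(B_3)\cup C$. So we may assume that this does not happen for any permutation of the indices. It follows that all three of $B_1,B_2,B_3$ are clear, and then that they are
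pairwise at distance at least $r$. In particular, $c_1,c_2,c_3$ are distinct.

By taking a leaf of a minimal tree of $G[C]$ containing $c_1,c_2,c_3$, we may assume that $c_2,c_3$ belong to the same component of $G[C]\setminus c_1$. Let $C'$ be its vertex set;
then $c_1$ has a neighbour in $C'$. If $\dist(R_1,C')=r$, let $R=R_1$. Otherwise let $v$ be the second vertex of $B_1$, counting from $R_1$; then $\dist(v,C')=r$, and we let
$R=R_1\cup\{v\}$. In either case, $R$ is connected, $R\subseteq R_1\cup V(B_1)$, and $\dist(R,C')=r$. Thus $C',R,R_2,R_3$ are pairwise at distance at least $r$, and $B_2,B_3$ are still clear.
The result follows from the inductive hypothesis applied to these sets, with $B_1$ replaced by a shortest path between $R$ and $C'$. This proves \ref{tripod}.~\bbox

It will be convenient for the members of $A$ to lie at the ends of long pendant paths. For $s\ge 1$, a vertex $a$ is an {\em $s$-leaf} if it has degree one and every other vertex in $N_s(a)$
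has degree two. In that case $N_s(a)$ induces a path, and every connected set that meets both $N_s(a)$ and its complement contains the unique vertex at distance $s$ from $a$.
Distinct $s$-leaves have distance more than $s$.

\begin{thm}\label{reroute}
Let $r$ be a positive multiple of four, and let $P$ be a path of $G$ between distinct $8r$-leaves $a,b$. Let $L$ be a connected set with $\dist(L,P)=r$, and let $x\in L$ with $\dist(x,P)>3r$.
Then there exist $z\in V(P)$, and paths $T_a,T_b,T_x$ from $z$ to $a,b,x$ respectively, such that:
\begin{itemize}
\item $V(T_a\cup T_b)\subseteq N_{3r}(P)$, and $V(T_x)\subseteq L\cup N_{3r}(P)$;
\item each of the three paths has length more than $3r$, its first $3r+1$ vertices have distances $0,1\LL 3r$ from $z$ in order, and its other vertices have distance more than $3r$ from $z$; and
\item if $p$ is a vertex of one of the three paths, and $q$ is a vertex of another, and both have distance at least $11r/4$ from $z$, then $\dist(p,q)\ge r/2$.
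\end{itemize}
\end{thm}
\Proof
Let $C$ be obtained from $V(P)$ by deleting its first $r$ and last $r$ vertices. These $2r$ vertices have no neighbours outside $P$, and so $\dist(L,C)=r$. Hence \ref{tripod} applies to
$C,\{a\},\{b\},L$, because the two end subpaths of $P$ of length $r$ are clear. Let it give $z\in C$ and sets $R_a,R_b,R_x$, containing $a,b,x$ respectively.

If $\dist(z,a)\le 3r$, then $R_b,R_x$ both meet $N_{8r}(a)$. But $b\notin N_{8r}(a)$, and $x\notin N_{8r}(a)$ since $N_{8r}(a)\subseteq V(P)$; so $R_b,R_x$ both contain the vertex at distance $8r$ from $a$,
which is impossible. Thus $\dist(z,a)>3r$, and similarly $\dist(z,b)>3r$; and $\dist(z,x)>3r$ by hypothesis.

For $v\in\{a,b,x\}$, follow a path in $G[R_v]$ from $v$ until it first has distance $3r$ from $z$, and continue along a shortest path to $z$. Let $T_v$ be the path obtained, read from $z$. The first two bullets
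are clear. Every vertex of $T_v$ with distance at least $11r/4$ from $z$ is within distance $r/4$ of $R_v$, and the third bullet follows. This proves \ref{reroute}.~\bbox

\section{Adding one path}

Given $G$ and $A$, we call the members of $A$ {\em terminals}. An {\em $s$-packing} is a set of $A$-paths, such that these paths and the terminals that belong to none of them are all
pairwise at distance at least $s$. The next result is the heart of the paper.

\begin{thm}\label{augment}
Let $k,d\ge 1$ be integers, and let $r=96k^2d$. Let $A$ be a set of $8r$-leaves of a graph $G$, and suppose that there is an $8r$-packing of $k-1$ paths. Then either:
\begin{itemize}
\item there is a $d$-packing of $k$ paths; or
\item some $X\subseteq V(G)$ has $4r$-value less than $k$.
\end{itemize}
\end{thm}
\Proof
Let $w=2kd$; thus $r=48kw$. Let $\{P_1\LL P_{k-1}\}$ be an $8r$-packing, where $P_i$ has ends $a_i,b_i$, and let $A_0$ be the set of the remaining terminals. We assume that the second outcome is false.
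We will run a search, which maintains the following objects.
\begin{itemize}
\item Sets $J\subseteq I\subseteq\{1\LL k-1\}$. The terminals in $A_0$, and $a_i,b_i$ for $i\in I$, are said to be {\em reached}.
\item For each $i\in I$, a vertex $z_i\in V(P_i)$, and paths $T_{a_i},T_{b_i}$ obtained by applying \ref{reroute} to $P_i$. For $a\in A_0$, $T_a$ is the one-vertex path with vertex $a$.
Let $M$ be the union of $V(T_a)$ over all reached terminals $a$, and let $X=\{z_j:j\in J\}$.
\item A forest $F$ (not a subgraph of $G$), whose vertices are the reached terminals and the members of $I$. Each component contains exactly one member of $A_0$, its {\em root}. Each $i\in I$ has
exactly two children $a_i,b_i$, and its parent is a terminal $c_i$ that was reached before them. The set of terminals in a component of $F\setminus J$ is called a {\em class}.
\item A list of paths of $G$, called {\em ears}. Each ear has distance at least $w$ from $M$, and at least $4r$ from $P_i$ for all $i\notin I$. For each end of each ear there is a specified path of length $w$
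from that end to $M$, called a {\em spoke}; and the end of the spoke in $M$ is its {\em foot}. Different ears may intersect.
\end{itemize}
Initially $I=J=\emptyset$ and there are no ears. Once chosen, the paths $T_a$, the ears and the spokes are never changed. We need two observations, valid at every stage.
\\
\\
(1) {\em Let $u,v$ be reached terminals, and let $p\in V(T_u)$ and $q\in V(T_v)$, with $p,q\notin N_{3r}(X)$ and $\dist(p,q)<r/2$. Then $u,v$ belong to the same class.}
\\
\\
Each $T_a$ lies within distance $3r$ of the path $P_i$ that contains $a$, or consists of $a$ alone if $a\in A_0$. Since we have an $8r$-packing, it follows that either $u=v$, or $\{u,v\}=\{a_i,b_i\}$ for some $i\in I$.
In the second case, $i\notin J$ by the third bullet of \ref{reroute}, and so $a_i,b_i$ are in the same class. This proves (1).
\\
\\
(2) {\em There is a path of $G\setminus N_{4r}(X)$ from a reached terminal $u_0$ to some terminal (reached or not) that is not in the class of $u_0$.}
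\\
\\
Each component of $F\setminus J$ consists of one terminal, the vertex closest to the root, together with $i,a_i,b_i$ for some values of $i\in I\setminus J$. So the sum of $\lfloor |S|/2\rfloor$ over all classes $S$
is $|I|-|J|$. There are $2(k-1-|I|)$ terminals that are not reached. Hence, if there is no path as in (2), the $4r$-value of $X$ is at most
$$|J|+(|I|-|J|)+(k-1-|I|)=k-1,$$
contrary to our assumption. This proves (2).

\bigskip

Here is one step of the search. Take a path $W$ as in (2), starting from $u_0$. Say that a vertex of $W$ {\em sees} a reached terminal $u$ if it has distance at most $w$ from $T_u$.
By (1), if two equal or consecutive vertices of $W$ see $u,v$ respectively, then $u,v$ are in the same class. Also, a vertex that sees a terminal has distance at least $5r-w>4r$ from each $P_i$ with $i\notin I$.

Let $y$ be the first vertex of $W$ that either sees a terminal outside the class of $u_0$, or has distance at most $4r$ from some $P_i$ with $i\notin I$. (The last vertex of $W$ has one of these properties, and $u_0$ has neither.)
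Let $x$ be the last vertex before $y$ that sees a terminal, and let $W'$ be the subpath of $W$ from $x$ to $y$. The terminals seen by $x$ are in the class of $u_0$, and so, by the remarks above, the vertex following $x$ sees no terminal, even if it is $y$.
Hence $\dist(x,M)=w$. Choose a shortest path from $x$ to $M$, to be a spoke; and choose a reached terminal $u$ such that its foot is in $T_u$. We call $u$ the {\em owner} of this foot. Now there are two cases.

Suppose first that $y$ sees a terminal. Then the vertex preceding $y$ sees none, and so $\dist(y,M)=w$. Choose a spoke from $y$, and an owner $v$ for its foot, in the same way; thus $u,v$ are in different classes.
We add $W'$ to the list of ears. If $u,v$ are in different components of $F$, the search stops. Otherwise, the path of $F$ between $u,v$ contains at least one member of $J$, and we remove from $J$ all its members on this path.
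We call this a {\em linking step}.

Now suppose that $y$ sees no terminal. Then $\dist(y,P_i)=4r$ for some $i\notin I$, and $W'$ has distance at least $4r$ from every $P_h$ with $h\notin I$.
Let $L$ consist of $V(W')$ and the first $3r+1$ vertices of a shortest path from $y$ to $P_i$. Apply \ref{reroute} to $P_i,L,x$, obtaining $z_i,T_{a_i},T_{b_i},T_x$. We add $i$ to both $I$ and $J$, and set $c_i=u$.
The new ear is the subpath of $T_x$ from $x$ to the first vertex $y'$ with distance $w$ from $T_{a_i}\cup T_{b_i}$, and its second spoke is a shortest path from $y'$ to $T_{a_i}\cup T_{b_i}$.
The foot of this spoke has no owner, and we denote it by $q_i$. Since $\dist(y',q_i)=w<r/2$, the third bullet of \ref{reroute} implies that
$$\dist(q_i,z_i)<11r/4+w.$$
We call this a {\em growing step}. Let us check that it preserves the conditions on ears. The old ears have distance at least $4r$ from $P_i$, and so at least $r$ from $T_{a_i}\cup T_{b_i}$.
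Every vertex of the new ear belongs to $V(W')$ or to $N_{4r}(P_i)$; and both these sets have distance at least $w$ from the old set $M$, and at least $4r$ from each $P_h$ with $h\notin I$.

Each member of $\{1\LL k-1\}$ enters $J$ at most once and leaves it at most once. So the search stops, after at most $2k-1$ steps, with a linking step between two components of $F$.
Henceforth $I,M,F$ have their final values, unless we say otherwise. There are at most $2k-1$ ears and at most $4k-2$ feet, and we will use these bounds to choose the pieces to be contracted.

First we cut up $M$. Let $i\in I$. There are $4k-1$ disjoint open intervals $(\rho,\rho+3w)$ with $\rho=11r/4+w+3wt$ and $t\in\{0\LL 4k-2\}$, and all their ends are less than $3r$, since $r/4=12kw$.
Choose one of them, $(\rho_i,\rho_i+3w)$, that contains $\dist(p,z_i)$ for no foot $p$.
Let $V_i$ be the set of vertices of $T_{a_i}\cup T_{b_i}$ with distance at most $\rho_i$ from $z_i$. For $a\in\{a_i,b_i\}$, let $V_a$ be the set of vertices of $T_a$ with distance at least $\rho_i+3w$ from $z_i$,
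and let $V_{ia}$ be the set of those whose distance from $z_i$ lies in $[\rho_i,\rho_i+3w]$. For $a\in A_0$ let $V_a=\{a\}$. By the second bullet of \ref{reroute}, all these sets are connected, and $a\in V_a$ for each reached terminal $a$.
Every foot belongs to $V_\xi$ for exactly one $\xi\in V(F)$, and $q_i\in V_i$.

Next we group the ears. For $t\ge 0$, let $U_t$ be the set of vertices with distance at most $td$ from some ear. The number of components of $G[U_t]$ is between $1$ and $2k-1$, and does not increase with $t$.
Fix $t\le 2k-2$ such that $G[U_t],G[U_{t+1}]$ have the same number of components, and let us call the vertex sets of the components of $G[U_t]$ {\em clusters}.
Then distinct clusters have distance more than $2d$, and every cluster has distance at least $w-td\ge 2d$ from $M$.

Let $H_0$ be the graph with vertex set $V(F)$ and edges $ia_i,ib_i\;(i\in I)$. Let $H$ be obtained from $H_0$ by adding a new vertex for each cluster, and a new edge for each spoke, joining the cluster that
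includes its ear to the vertex $\xi$ of $F$ such that $V_\xi$ contains its foot. (Parallel edges do no harm.) For each new vertex or edge $\xi$, let $V_\xi$ be the corresponding cluster, or the vertex set of the corresponding spoke.
Thus $V_\xi$ is a connected set for each vertex or edge $\xi$ of $H$, and the set of an edge meets the sets of both its ends. Let us say two vertices or edges of $H$ are {\em disjoint} if they are so as sets of one or two vertices.
\\
\\
(3) {\em If $\xi,\eta$ are disjoint vertices or edges of $H$, then $\dist(V_\xi,V_\eta)\ge d$.}
\\
\\
Suppose first that $\xi,\eta$ both belong to $H_0$. If they are in different components of $H_0$, the distance is at least $2r$. If they are $i$ and one of $a_i,b_i$, it is at least $3w$. In every other case it is at least $r/2$, by the third bullet
of \ref{reroute}. So it is always at least $3w$. Each spoke lies within distance $w$ of the set corresponding to its end in $H_0$; and it follows that, if neither of $\xi,\eta$ is a cluster, then $\dist(V_\xi,V_\eta)\ge w\ge d$.

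So we may assume that $\xi$ is a cluster; and since clusters are far from $M$ and from each other, we may assume that $\eta$ is a spoke, whose ear lies in some other cluster $K$. Let $v$ be the vertex of this spoke
that is $s$ edges from the ear. If $s\le (t+1)d$, then $\dist(v,K)\le d$, and so $\dist(v,V_\xi)>d$. If $s>(t+1)d$, then $\dist(v,M)<w-td-d$, while $\dist(V_\xi,M)\ge w-td$; so again $\dist(v,V_\xi)>d$.
This proves (3).

\bigskip

Let $A'$ be the set of reached terminals, regarded as a subset of $V(H)$.
\\
\\
(4) {\em There are $|I|+1$ pairwise vertex-disjoint $A'$-paths in $H$.}
\\
\\
Suppose not. By \ref{gallai}, there exists $Y\subseteq V(H)$ such that
$$|Y|+\sum_K\left\lfloor |A'\cap V(K)|/2\right\rfloor\le |I|,$$
summing over the components $K$ of $H\setminus Y$. Each of the $|I|$ disjoint paths $a_i\hbox{-}i\hbox{-}b_i$ contributes at least one to the left side, either by meeting $Y$ or by having both ends in one component.
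So equality holds. Hence every vertex of $Y$ is on one of these paths, and no two are on the same path; and in particular, $Y$ contains no cluster and no member of $A_0$.
Say a terminal in $A'\setminus Y$ is {\em loose} if it belongs to $A_0$, or is an end of one of the paths that meet $Y$. It also follows from equality that no component of $H\setminus Y$ contains two loose terminals.

Now we go through the search again, with $H,Y$ fixed; and for the remainder of the proof of (4), $I,J,F,X$ have their values at the stage being discussed. We claim that the following holds at the start of every step:
\begin{center}
$(*)$\quad for each $i\in I$, neither of $a_i,b_i$ is in $Y$; and $I\cap Y\subseteq J$.
\end{center}
This is true initially. Assume that it holds at the start of some step, and of all earlier steps.

Let $p$ be a foot with owner $u$, chosen at this step or an earlier one, and let $p\in V_\xi$ where $\xi\in V(H_0)$. We observe that $\xi,u$ belong to the same component of $H\setminus Y$. This is clear if $u\in A_0$, so let $u\in\{a_h,b_h\}$.
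If $h$ belonged to $J$ when $p$ was chosen, then $\dist(p,z_h)>4r-w>3r$, and so $\xi=u$. If not, then by $(*)$ the path $a_h\hbox{-}h\hbox{-}b_h$ is disjoint from $Y$, and it contains both $\xi$ and $u$.

Since $Y$ contains no cluster, it follows that in each linking step so far (including this one), the terminals $u,v$ belong to the same component of $H\setminus Y$. Similarly, since $q_i\in V_i$, in each growing step so far
(including this one), either $i\in Y$ or $i,c_i$ belong to the same component of $H\setminus Y$. Consequently, for the forest $F$ at the start of this step, the vertices of each component of $F\setminus Y$ lie in one component of $H\setminus Y$.
Moreover, each component of $F\setminus Y$ contains a loose terminal, because by $(*)$ its vertex closest to the root is either the root or a child of a member of $I\cap Y$.
Hence distinct components of $F\setminus Y$ lie in distinct components of $H\setminus Y$.

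If this is a linking step, then $u,v$ therefore belong to the same component of $F\setminus Y$. So the search does not stop, no member of $Y$ is removed from $J$, and $(*)$ is preserved.
Now suppose it is a growing step, adding $i$. If $a_i\in Y$, then $i,b_i\notin Y$; so $b_i$ is loose, and lies in the same component of $H\setminus Y$ as $c_i$. But that component contains a loose terminal that was reached earlier,
which is impossible. So $a_i\notin Y$, and similarly $b_i\notin Y$; and since $i$ is added to $J$, again $(*)$ is preserved.

This shows that $(*)$ always holds, and also that the search never stops, a contradiction. This proves (4).

\bigskip

Choose paths as in (4), with no internal vertices in $A'$. For each of them, the union of the sets $V_\xi$ over its vertices and edges is connected, and contains its two ends; and so includes an $A$-path of $G$ with the same ends.
By (3), these $|I|+1$ paths of $G$ have distance at least $d$ from one another, and from each member of $A'$ that is not one of their ends. Each of their vertices belongs to $M$ or is within distance $w$ of an ear,
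and so has distance at least $4r-w\ge d$ from each $P_i$ with $i\notin I$. The members of $A'$ have distance at least $8r$ from one another and from these paths $P_i$.
So by adding the $k-1-|I|$ paths $P_i\;(i\notin I)$ we obtain a $d$-packing of $k$ paths. This proves \ref{augment}.~\bbox

\section{The min-max theorem}

It remains to apply \ref{augment} repeatedly. Let us restate \ref{mainthm}:

\begin{thm}\label{mainthm2}
Let $k,d\ge 1$ be integers, and let $\ell=768^k(k!)^2d$. Let $G$ be a graph and let $A\subseteq V(G)$. Then either:
\begin{itemize}
\item there are $k$ $A$-paths, pairwise at distance at least $d$; or
\item some $X\subseteq V(G)$ has $\ell$-value less than $k$.
\end{itemize}
\end{thm}
\Proof
Let $d_k=d$, and $d_{n-1}=768n^2d_n$ for $1\le n\le k$; so $d_0=\ell$. Let $G^+$ be obtained from $G$ by attaching a new pendant path of length $\ell+1$ at each vertex of $A$, and let $A^+$ be the set of
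the new ends of these paths. Distances between vertices of $G$ are unchanged. Each member of $A^+$ is an $s$-leaf of $G^+$ for $1\le s\le \ell$, and the empty set is a $d_0$-packing for $G^+,A^+$.

Choose $n\le k$ maximum such that there is a $d_n$-packing of $n$ paths for $G^+,A^+$. If $n=k$ then the first outcome holds, because every $A^+$-path of $G^+$ includes an $A$-path of $G$.
If $n<k$, we apply \ref{augment} with $n+1,d_{n+1}$ in place of $k,d$, so that $8r=d_n$. From the maximality of $n$, there exists $X^+\subseteq V(G^+)$ whose $4r$-value for $G^+,A^+$ is at most $n$; and so its $\ell$-value is less than $k$.

Let $\pi:V(G^+)\to V(G)$ fix each vertex of $G$, and map each pendant path to its end in $A$; and let $X=\pi(X^+)$. Since $\pi$ does not increase distances, for each component $K$ of $G\setminus N_\ell(X)$ the set $\pi^{-1}(V(K))$
has distance more than $\ell$ from $X^+$. This set is connected, and contains exactly $|A\cap V(K)|$ members of $A^+$. Hence the $\ell$-value of $X$ for $G,A$ is at most that of $X^+$ for $G^+,A^+$, and the second outcome holds.
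This proves \ref{mainthm2}.~\bbox

\section{An algorithm}

The proof yields an algorithm to find one of the two outcomes of \ref{mainthm}. We may assume that $d\le |V(G)|$, and then $G^+$ has at most $k^{O(k)}|V(G)|^2$ vertices.
At each step of the search, either we find a path as in (2), or the current set $X$ gives the second outcome. The proof of \ref{tripod} deletes a vertex of $C$ in each round, and so takes polynomial time.
The paths in (4) can be found in polynomial time by Gallai's reduction to maximum matching (see~\cite[Chapter 73]{schrijver}). The total running time is therefore $k^{O(k)}|V(G)|^{O(1)}$.

As we saw after \ref{mainthm}, the second outcome cannot occur if there are $k$ $A$-paths pairwise at distance more than $2\ell$. So, if $G$ has $k$ vertex-disjoint $A$-paths, then by trying each value of $d$ (and using a maximum matching for $d=1$)
we can find $k$ of them whose minimum pairwise distance is within a factor $k^{O(k)}$ of the largest possible.

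\begin{thebibliography}{99}
\bibitem{ahjkw} S. Albrechtsen, T. Huynh, R. W. Jacobs, P. Knappe and P. Wollan, ``A Menger-type theorem for two induced paths'',
{\em SIAM J. Discrete Math.} {\bf 38} (2024), 1438--1450.
\bibitem{dghlm} M. Distel, U. Giocanti, J. Hodor, C. Legrand-Duchesne and P. Micek, ``A coarse Gallai theorem'', {\tt arXiv:2601.18439}.
\bibitem{edmonds} J. Edmonds, ``Paths, trees, and flowers'', {\em Canad. J. Math.} {\bf 17} (1965), 449--467.
\bibitem{gallai} T. Gallai, ``Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen'', {\em Acta Math. Acad. Sci. Hungar.} {\bf 12} (1961), 131--173.
\bibitem{gp} A. Georgakopoulos and P. Papasoglu, ``Graph minors and metric spaces'', {\em Combinatorica} {\bf 45} (2025).
\bibitem{hnst} K. Hendrey, S. Norin, R. Steiner and J. Turcotte, ``On an induced version of Menger's theorem'', {\tt arXiv:2309.07905}.
\bibitem{hj} R. Hickingbotham and G. Joret, ``An induced $A$-path theorem'', {\tt arXiv:2512.17232}.
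\bibitem{liu} C.-H. Liu, ``Coarse Menger property of quasi-minor excluded graphs and length spaces'', {\tt arXiv:2605.10068}.
\bibitem{counterex} T. Nguyen, A. Scott and P. Seymour, ``A counterexample to the coarse Menger conjecture'', {\em J. Combin. Theory Ser. B} {\bf 173} (2025), 68--82.
\bibitem{AS4} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. IV. A counterexample to the weak coarse Menger conjecture'', arXiv preprint, 2025.
\bibitem{AS6} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. VI. Distant paths across a disc'', arXiv preprint, 2025.
\bibitem{schrijver} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\end{thebibliography}
\end{document}
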